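\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\KA}{\mathbf{KA}}
\newcommand{\SKA}{\mathbf{SeqKA}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\BI}{\mathbf{BARIND}}
\newcommand{\BCP}{\mathbf{BCP}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\IDT}{\mathbf{IDT}}
\newcommand{\Meet}{\mathbf{Meet}}
\newcommand{\AMeet}{\mathbf{AppMeet}}
\newcommand{\Fail}{\mathbf{Fail}}
\newcommand{\Apart}{\mathbf{Apart}}
\newcommand{\Eval}{\mathbf{Eval}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\Bin}{\mathit{Bin}}
\newcommand{\lh}{\mathit{length}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
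\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\ap}{\mathrel{\#}}
\begin{document}
\title[The Intuitionistic Determinacy Theorem]{The Intuitionistic Determinacy Theorem, its strong negations, and games in Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veldman proved, in Basic Intuitionistic Mathematics $\BIM$, that the Fan Theorem is equivalent to the \emph{Intuitionistic Determinacy Theorem}. That theorem concerns games in which the second player has two alternatives at each move. We put it into an equivalent symmetric form and prove, from bar induction, that this form holds for \emph{all games in Baire space}. The original form, when extended to Baire space, is equivalent to a principle of transfinite recursion. We also show that the original theorem needs no Fan Theorem for uniformly continuous anti-strategies, and that \emph{Kleene's Alternative} is equivalent to a strong negation of the full theorem. Veldman left open whether another negation of the theorem implies Kleene's Alternative. It does so given Markov's Principle, but it is consistent with the negation of Kleene's Alternative, even in the presence of continuous choice. Finally, we show that bar induction and continuous choice for numbers do not suffice to pass from weak determinacy to determinacy.
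\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intuitionistic determinacy}
Players $I$ and $II$ choose natural numbers in turn. Player $I$ may choose any number. Player $II$ chooses from $B$, where $B$ is either $2=\{0,1\}$ or $\omega$. The result is a \emph{play} in $(\omega\times B)^\omega$. Following W.~Veldman \cite{V}, a set $\X$ of plays is \emph{$I$-determinate} if the following holds: if every strategy of player $II$ admits a play in $\X$, then player $I$ has a strategy all of whose plays are in $\X$.

An \emph{anti-strategy for player $I$} is a continuous function $\varphi$ that assigns to each strategy $\tau$ of player $II$ a play $\varphi|\tau$ following $\tau$. It \emph{translates} if player $I$ has a strategy all of whose plays are in the range of $\varphi$. The main theorem of \cite{V}, see Subsection 9.5 there, says that the Fan Theorem $\FT$ is equivalent, in $\BIM$, to the \emph{Intuitionistic Determinacy Theorem}:
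\begin{quote}
for $B=2$, every anti-strategy for player $I$ translates.
\end{quote}
Thus $\FT$ makes every set \emph{weakly $I$-determinate}: if $\X$ contains the range of an anti-strategy, then player $I$ has a winning strategy for $\X$. Given continuous choice for functions, $\AC_{1,1}$, the word `weakly' may be omitted.

\subsection{Strong negations}
Most equivalents of $\FT$ in \cite{V} come with a strong negation that is equivalent to \emph{Kleene's Alternative} $\KA$, the existence of an infinite binary tree that every infinite sequence leaves. The Determinacy Theorem is an exception. Veldman shows that $\KA$ yields an anti-strategy that does not translate, and leaves the converse open at the end of \cite[Section 9]{V}.

\subsection{Games in Baire space}
The restriction on player $II$ looks essential. If he has infinitely many alternatives, already the $I$-determinacy of two-move games is an omniscience principle \cite[Subsection 9.2]{V}.

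We therefore look at both players at once. Classically, a game is undetermined if each player can answer every strategy of the other by a winning play. So determinacy says that \emph{an anti-strategy for player $I$ and an anti-strategy for player $II$ cannot avoid each other}. A positive version of this statement turns out to be intuitionistically true without any restriction on the moves.

\subsection{Our aim}
We prove the following. The statements named here are written out in Subsection \ref{SS:games}.

\begin{enumerate}[\upshape (A)]
\item \emph{Baire space.} Let $\varphi,\psi$ be anti-strategies for players $I,II$. The statement $\AMeet_B$ says that, for every continuous number-valued $F$, there are $\tau,\sigma$ such that $\varphi|\tau$ and $\psi|\sigma$ agree on their first $F(\tau,\sigma)$ moves. For $B=2$ this is equivalent to Veldman's theorem (Theorem \ref{T:equiv}). For $B=\omega$ it follows from bar induction (Theorem \ref{T:baire}). One cannot ask for more: in Baire space, exact agreement implies $\LPO$, and translation is equivalent to transfinite recursion (Lemma \ref{L:jump}, Theorem \ref{T:eval}).

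\item \emph{No Fan Theorem.} For $B=2$, $\BIM$ proves that every uniformly continuous anti-strategy translates. Player $I$ can even name a matching strategy of player $II$ while playing, on a schedule that does not depend on the anti-strategy (Theorem \ref{T:uc}).

\item \emph{Kleene's Alternative.} In $\BIM$, $\KA$ is equivalent to a strong negation of the full Determinacy Theorem (Theorem \ref{T:equiv}). Veldman's question has a negative answer: the existence of an anti-strategy that does not translate is consistent with $\neg\KA$, even over $\BIM+\AC_{1,1}$ (Theorem \ref{T:model}). With Markov's Principle the answer is positive.

\item \emph{The word `weakly'.} It is consistent with bar induction, countable choice and continuous choice for numbers that a certain arithmetical subset of Cantor space is not $I$-determinate (Theorem \ref{T:weakly}).
\end{enumerate}

\subsection{Earlier work}
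The Determinacy Theorem goes back to \cite{V81,V09}. We take from \cite{V} the idea that player $I$ keeps a \emph{safe partial conjecture} about the strategy of her opponent. Our notion of safety is a different one, and this is what removes the Fan Theorem. Lemma \ref{L:refute} is, in substance, an argument from \cite[Section 5]{V}.

The closest relative of (A) that we know is due to T.~Hida \cite{Hida}, who gave a realizability interpretation of the negative translation of the Axiom of Determinacy, see also \cite{Coq26}. Theorem \ref{T:baire} is a positive statement and is derived inside $\BIM$ from bar induction alone. Its combinatorial core, Lemma \ref{L:cut}, is a form of cut elimination for infinitary propositional logic \cite{Tait}, or of T.~Coquand's theorem that debates terminate \cite{Coq95}. We reduce the theorem to this lemma by a variant of the unfolding of games used in descriptive set theory.

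Our models are topological models in the style of \cite{Mos73,Krol}. Such models satisfy the Fan Theorem if all continuous functions are admitted \cite{FH}, so in Section \ref{S:model} we admit only some. Other separations of fan principles may be found in \cite{LD}.

\subsection{The contents of the paper}
Section \ref{S:BIM} describes $\BIM$ and the statements we study. Section \ref{S:safe} proves (B). Section \ref{S:ka} contains the equivalents of $\FT$ and $\KA$, and Section \ref{S:model} completes the proof of (C). Section \ref{S:baire} proves (A), and Section \ref{S:weakly} proves (D). Notation is collected in Section \ref{S:notation}.

\section{The formal system $\BIM$}\label{S:BIM}

\subsection{The basic axioms}
$\BIM$, see \cite{V14} and \cite[Section 2]{V}, is an intuitionistic theory of natural numbers and infinite sequences of natural numbers. It has extensionality and full induction. The sequences are closed under composition, pairing, primitive recursion and \emph{search}:
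\[\forall n\exists m[\alpha(n,m)=0]\rightarrow\exists\gamma\forall n[\alpha(n,\gamma(n))=0].\]
A set or relation is \emph{decidable} if it has a characteristic function.

\subsection{Possible further assumptions}
A \emph{tree} is a decidable subset $T$ of $\Bin$ closed under initial segments. A sequence $\rho$ in Cantor space $\C$ \emph{leaves} $T$ if $\exists m[\overline\rho m\notin T]$. The tree is \emph{well-founded} if every $\rho$ in $\C$ leaves it, \emph{finite} if $\exists m[T\cap\Bin_m=\emptyset]$, and \emph{infinite} if every $T\cap\Bin_m$ is inhabited. Passing from a bar to the tree of the sequences that have not yet met it, one sees that the first two statements below are those of \cite{V}.

\begin{itemize}
\item $\FT$: every well-founded tree is finite.
\item $\KA$: there is an infinite well-founded tree.
\item $\SKA$: there is a sequence $T_0,T_1,\ldots$ of well-founded trees such that $\neg\forall k[T_k\text{ is finite}]$.
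\item $\MP$: $\forall\alpha[\neg\neg\exists n[\alpha(n)\neq0]\rightarrow\exists n[\alpha(n)\neq0]]$.
\item $\LPO$: $\forall\alpha[\exists n[\alpha(n)\neq0]\vee\forall n[\alpha(n)=0]]$.
\item $\BI$: if $\forall\alpha\exists n[P(\overline\alpha n)]$ and $\forall s[P(s)\leftrightarrow\forall n[P(s\ast\sq n)]]$, then $P(\sq{\,})$.
\item $\AC_{0,1}$: if $\forall n\exists\alpha[R(n,\alpha)]$, then there is a sequence $\alpha_0,\alpha_1,\ldots$ such that $\forall n[R(n,\alpha_n)]$.
\item $\BCP$: $\forall\alpha\exists n[R(\alpha,n)]\rightarrow\forall\alpha\exists m\exists n\forall\beta[\overline\alpha m\sqsubset\beta\rightarrow R(\beta,n)]$.
\item $\AC_{1,0}$, $\AC_{1,1}$: if $\forall\alpha\exists n[R(\alpha,n)]$, respectively $\forall\alpha\exists\beta[R(\alpha,\beta)]$, then some continuous function of $\alpha$ provides a witness.
\end{itemize}
Here $P$ and $R$ are arbitrary formulas, with parameters. In $\BIM$, $\BI$ implies $\FT$ and $\BCP$ refutes $\LPO$ \cite[Subsection 2.2]{V}.

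\subsection{Statements about games}\label{SS:games}
The letter $\gamma$ ranges over plays, $\sigma$ over $\omega^\omega$, the strategies of player $I$, and $\tau$ over $B^\omega$, the strategies of player $II$. The letter $\varphi$ ranges over anti-strategies for player $I$. The letter $\psi$ ranges over \emph{anti-strategies for player $II$}: continuous functions $\psi:\omega^\omega\rightarrow(\omega\times B)^\omega$ such that $\forall\sigma[\psi|\sigma\in_I\sigma]$. The letter $F$ ranges over continuous functions from $B^\omega\times\omega^\omega$ to $\omega$.
\begin{align*}
\IDT_B:&\quad\forall\varphi\exists\sigma\forall\gamma[\gamma\in_I\sigma\rightarrow\exists\tau[\gamma=\varphi|\tau]].\\
\Meet_B:&\quad\forall\varphi\forall\psi\exists\tau\exists\sigma[\varphi|\tau=\psi|\sigma].\\
\AMeet_B:&\quad\forall\varphi\forall\psi\forall F\exists\tau\exists\sigma\forall n<F(\tau,\sigma)[(\varphi|\tau)(n)=(\psi|\sigma)(n)].
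\end{align*}
Veldman's theorem is $\FT\leftrightarrow\IDT_2$. Note that
\begin{equation}\label{E:chain}
\BIM\vdash(\IDT_B\rightarrow\Meet_B)\wedge(\Meet_B\rightarrow\AMeet_B),
\end{equation}
for if $\sigma$ translates $\varphi$, then $\psi|\sigma$ is in the range of $\varphi$.

For $B=2$ we consider three negations.
\begin{align*}
\Fail:&\quad\exists\varphi\neg\exists\sigma\forall\gamma[\gamma\in_I\sigma\rightarrow\exists\tau[\gamma=\varphi|\tau]].\\
\Fail^+:&\quad\exists\varphi\forall\sigma\exists\gamma[\gamma\in_I\sigma\wedge\forall\tau[\gamma\ap\varphi|\tau]].\\
\Apart:&\quad\exists\varphi\exists\psi\forall\tau\forall\sigma[\varphi|\tau\ap\psi|\sigma].
\end{align*}
The question left open in \cite{V} is whether $\Fail$ implies $\KA$.

\section{Determinacy without the Fan Theorem}\label{S:safe}

\subsection{Safe conjectures}
Let $\varphi$ be an anti-strategy for player $I$. In this Section, $c,d$ are positions of even length, $t\in B^{<\omega}$ and $i\in B$. Think of $t$ as the part, fixed so far, of a strategy $\tau$ that player $I$ ascribes to her opponent. The next value to be fixed is $\tau(q)$, where $q=\lh(t)$. If the position coded by $q$ extends $c$, this value concerns the future of the play and must be left to player $II$. Otherwise player $I$ may select it.

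A \emph{safety relation} for $\varphi$ is a decidable relation $\Safe(c,t)$ with the following four properties.
\begin{enumerate}[\upshape (S1)]
\item If $c\sqsubseteq\lh(t)$, then $\Safe(c,t)$ implies $\forall i[\Safe(c,t\ast\sq i)]$, and $\neg\Safe(c,t)$ implies $\exists i[\neg\Safe(c,t\ast\sq i)]$.
\item If $c\not\sqsubseteq\lh(t)$, then $\Safe(c,t)$ implies $\exists i[\Safe(c,t\ast\sq i)]$, and $\neg\Safe(c,t)$ implies $\forall i[\neg\Safe(c,t\ast\sq i)]$.
\item $\forall c\forall\tau\exists m\forall k\ge m[\Safe(c,\overline\tau k)\leftrightarrow c\sqsubset\varphi|\tau]$.
\item There is a function $\iota$ with values in $B$ such that, for all $c,t,n$, $\Safe(c\ast\sq{n,\iota(c,t,n)},t)$ implies $\forall i[\Safe(c\ast\sq{n,i},t)]$.
\end{enumerate}

\begin{lemma}\label{L:safe}
$\BIM$ proves the following. If $\varphi$ has a safety relation, then there are $\sigma,\lambda$ such that, for every play $\gamma\in_I\sigma$, there is $\tau$ with $\gamma=\varphi|\tau$ and $\lambda(c)=\overline\tau c$ for every $c\sqsubset\gamma$ of even length.
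\end{lemma}

So, on reaching $c$, player $I$ has named $\tau(q)$ for all $q<c$.

\begin{proof}
By (S1), (S2) and search, there is a function $f$ such that
\[\Safe(c,t\ast\sq{f(c,t)})\leftrightarrow\Safe(c,t).\]
Call $f(c,t)$ the \emph{neutral value for $c$}. Extending $t$ by neutral values forever and using (S3), we obtain:
\begin{equation}\label{E:neutral}
\forall c\forall t\exists\tau\bigl[t\sqsubset\tau\wedge\bigl(c\sqsubset\varphi|\tau\leftrightarrow\Safe(c,t)\bigr)\bigr].
\end{equation}
In particular, $\Safe(\sq{\,},\sq{\,})$.

We claim: \emph{if $\Safe(c,t)$ and $\lh(t)\le c$, then there is $n$ such that $\Safe(d_n,t)$, where $d_n:=c\ast\sq{n,\iota(c,t,n)}$.}

Define $\tau$ extending $t$ by recursion. For $q\ge\lh(t)$,
\[\tau(q):=\begin{cases}
\iota(c,t,n)&\text{if }q=c\ast\sq n,\\
f(d_n,\overline\tau q)&\text{if }d_n\sqsubseteq q,\\
f(c,\overline\tau q)&\text{if neither case holds for any }n.
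\end{cases}\]
The cases are decidable and exclusive, and $q$ determines $n$. Each step preserves $\Safe(c,\cdot)$: in the first two cases by (S1), and in the third by neutrality. For every $n$, each step also preserves $\neg\Safe(d_n,\cdot)$: by neutrality if $d_n\sqsubseteq q$, and by (S2) otherwise.

By (S3), $c\sqsubset\varphi|\tau$. Let $n$ be the move following $c$ in $\varphi|\tau$. As $c\ast\sq n>c\ge\lh(t)$, we have $\tau(c\ast\sq n)=\iota(c,t,n)$, and so $d_n\sqsubset\varphi|\tau$. By (S3), $\Safe(d_n,\overline\tau k)$ for large $k$. So $\neg\Safe(d_n,t)$ is impossible. Since $\Safe$ is decidable, the claim follows.

By search, there is a function $g$ such that $g(c,t)$ is such an $n$ whenever $c,t$ satisfy the decidable hypothesis of the claim. Define $\sigma$ and $\lambda$ by recursion. Put $\lambda(\sq{\,}):=\sq{\,}$ and $\sigma(c):=g(c,\lambda(c))$. For $d=c\ast\sq{n,i}$, obtain $\lambda(d)$ from $\lambda(c)$ by appending neutral values for $d$ until the length is $d$. By induction, using the claim and (S4), we have $\Safe(c,\lambda(c))$ for every $c\in_I\sigma$.

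Let $\gamma\in_I\sigma$ be a play, and let $\tau$ be the union of the sequences $\lambda(\overline\gamma(2k))$. Given $n$, find $m$ such that $\lh(\varphi|\overline\tau m)>n$. Put $c:=\overline\gamma(2k)$, where $2k>\max(m,n)$. Then $\overline\tau m\sqsubseteq\lambda(c)$. By (\ref{E:neutral}) there is $\tau^\ast$ extending $\lambda(c)$ with $c\sqsubset\varphi|\tau^\ast$. Hence $(\varphi|\tau)(n)=(\varphi|\tau^\ast)(n)=\gamma(n)$. As $n$ was arbitrary, $\gamma=\varphi|\tau$.
\end{proof}

\subsection{Uniformly continuous anti-strategies}
Let $B=2$. We call $\varphi$ \emph{uniformly continuous} if there is a \emph{modulus} $\theta$ such that, for every $n$, the first $n$ moves of $\varphi|\tau$ depend only on $\overline\tau(\theta(n))$.

\begin{theorem}\label{T:uc}
$\BIM$ proves that every uniformly continuous anti-strategy in $(\omega\times2)^\omega$ translates, with $\sigma,\lambda$ as in Lemma \ref{L:safe}.
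\end{theorem}

\begin{proof}
For $\lh(t)\ge\theta(\lh(c))$, let $\Safe(c,t)$ mean $c\sqsubset\varphi|(t\ast\underline0)$. For shorter $t$, proceed by downward recursion. If $c\sqsubseteq\lh(t)$, let $\Safe(c,t)$ mean that both $\Safe(c,t\ast\sq0)$ and $\Safe(c,t\ast\sq1)$ hold. Otherwise, let it mean that at least one of them holds.

This relation is decidable. It satisfies (S1)--(S3), because its value does not change once $t$ has length $\theta(\lh(c))$. For (S4), put $\iota(c,t,n):=1$ if $\Safe(c\ast\sq{n,0},t)$, and $\iota(c,t,n):=0$ otherwise.
\end{proof}

\section{Equivalents of the Fan Theorem and of Kleene's Alternative}\label{S:ka}

In this Section $B=2$, and all Lemmas are proven in $\BIM$.

\subsection{Trees}
For a tree $T$, let $T[m]$ be the set of the initial segments of elements of $T\cap\Bin_m$. For $i<2$, we say that $m$ \emph{refutes} $(s,i)$ for $T$ if $s\ast\sq i\notin T[m]$ and $s\ast\sq{1-i}\in T[m]$. We call $(s,i,m)$ a \emph{success} for $T$ if either $m$ refutes $(s,i)$ or $T\cap\Bin_m=\emptyset$. Both notions are decidable.

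\begin{lemma}\label{L:refute}
\begin{enumerate}[\upshape (i)]
\item The pairs $(s,0)$ and $(s,1)$ are not both refuted. Hence, if $(s,0,m_0)$ and $(s,1,m_1)$ are successes for $T$, then $T$ is finite.
\item If $T$ is well-founded and $\rho\in\C$, then some $(s,\rho(s),m)$ is a success for $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $m_i$ refutes $(s,i)$ for both $i<2$. By symmetry, assume $m_0\le m_1$. We have $s\ast\sq0\in T[m_1]$, and $\lh(s)<m_0$ since $s\ast\sq1\in T[m_0]$. So $s\ast\sq0\in T[m_0]$, a contradiction.

(ii) Define $\delta(k):=\rho(\overline\delta k)$ and find $m$ with $\overline\delta m\notin T$. If $T\cap\Bin_m=\emptyset$, we are done. Otherwise there is $j<m$ such that $s:=\overline\delta j\in T[m]$ and $\overline\delta(j+1)\notin T[m]$. Then $m$ refutes $(s,\rho(s))$.
\end{proof}

\begin{lemma}\label{L:U}
For every sequence $T_0,T_1,\ldots$ of well-founded trees there is an infinite tree $U$ such that $\forall\rho\in\C\,\forall k[T_k\text{ is finite}\vee\rho\text{ leaves }U]$.
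\end{lemma}

\begin{proof}
Let $U$ consist of all $u$ in $\Bin$ for which there are no $p=(k,s)<\lh(u)$ and $m<\lh(u)$ such that $m$ refutes $(s,u(p))$ for $T_k$. This is a tree. By Lemma \ref{L:refute}(i), it has elements of every length. Given $\rho$ and $k$, apply Lemma \ref{L:refute}(ii) to $T_k$ and the function $s\mapsto\rho((k,s))$.
\end{proof}

\subsection{From anti-strategies to trees, and back}

\begin{lemma}\label{L:totrees}
Let $\varphi$ be given, and consider the well-founded trees
\[T_k:=\{u\in\Bin\mid\lh(\varphi|u)\le2k\}.\]
\begin{enumerate}[\upshape (i)]
\item If every $T_k$ is finite, then $\varphi$ translates.
\item There is an infinite tree $U$ such that
\[\forall\rho\in\C\,\exists\sigma\forall\gamma\bigl[\gamma\in_I\sigma\rightarrow\exists\tau[\gamma\ap\varphi|\tau\rightarrow\rho\text{ leaves }U]\bigr].\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be any function. Call $k$ \emph{good} if $T_k\cap\Bin_{\nu(k)}=\emptyset$. Let $\varphi_\nu|\tau$ be the play following $\tau$ whose move with index $2k$ is $(\varphi|\tau)(2k)$ if $k$ is good, and $0$ otherwise. That move depends only on $\overline\tau(\nu(k))$.

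The anti-strategy $\varphi_\nu$ is uniformly continuous. Indeed, put $\theta(0):=0$ and $\theta(2k+1):=\max(\theta(2k),\nu(k))$. Take $\theta(2k+2)$ larger than $\theta(2k+1)$ and larger than the finitely many positions $\overline{\varphi_\nu|(u\ast\underline0)}(2k+1)$, where $u\in\Bin_{\theta(2k+1)}$. Then $\theta$ is a modulus. By Theorem \ref{T:uc}, $\varphi_\nu$ translates.

Both $\varphi_\nu|\tau$ and $\varphi|\tau$ follow $\tau$. So, if they are apart, their first difference has an index $2k$, and $k$ is not good.

(i) By search, find $\nu$ for which every $k$ is good. Then $\varphi_\nu|\tau=\varphi|\tau$ for all $\tau$.

(ii) Take $U$ from Lemma \ref{L:U} and let $\rho\in\C$. By search, find $\nu$ such that, for every $k$, either $k$ is good or $\overline\rho(\nu(k))\notin U$. Let $\sigma$ translate $\varphi_\nu$. Given $\gamma\in_I\sigma$, find $\tau$ with $\gamma=\varphi_\nu|\tau$. If $\gamma\ap\varphi|\tau$, then some $k$ is not good, and so $\rho$ leaves $U$.
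\end{proof}

\begin{lemma}\label{L:fromtrees}
For every sequence $T_0,T_1,\ldots$ of well-founded trees there are anti-strategies $\varphi,\psi$ for players $I,II$ such that:
\begin{enumerate}[\upshape (i)]
\item if $\varphi$ translates, then every $T_k$ is finite;
\item if some $\varphi|\tau$ and $\psi|\sigma$ agree on their first three moves, then $T_0$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $\varphi|\tau$ in blocks of four moves. At a position $c$ of length $4k$, search for the least pair $(s,m)$ such that $(s,\tau(c\ast\sq s),m)$ is a success for $T_k$. Such a pair exists by Lemma \ref{L:refute}(ii). The next two moves of player $I$ are $s$ and $m$, and player $II$ follows $\tau$.

(i) Let $\sigma$ translate $\varphi$. Take $c\in_I\sigma$ of length $4k$, and put $s:=\sigma(c)$ and $m_i:=\sigma(c\ast\sq{s,i})$. Each $c\ast\sq{s,i,m_i}$ begins a play following $\sigma$, and hence a play in the range of $\varphi$. So both triples $(s,i,m_i)$ are successes for $T_k$, and $T_k$ is finite.

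(ii) Given $\sigma$, put $s:=\sigma(\sq{\,})$ and $m_i:=\sigma(\sq{s,i})$. In $\psi|\sigma$, the first move of player $II$ is $1$ if $(s,0,m_0)$ is a success for $T_0$, and $0$ otherwise. His later moves are $0$. Suppose that $\psi|\sigma$ and $\varphi|\tau$ both begin with $\sq{s,i,m_i}$. Then $(s,i,m_i)$ is a success, so $i=1$ and $(s,0,m_0)$ is a success too. Hence $T_0$ is finite.
\end{proof}

\begin{theorem}\label{T:equiv}
\begin{enumerate}[\upshape (i)]
\item $\BIM\vdash\FT\leftrightarrow\IDT_2\leftrightarrow\Meet_2\leftrightarrow\AMeet_2$.
\item $\BIM\vdash\KA\leftrightarrow\Apart\leftrightarrow\Fail^+$.
\item $\BIM\vdash\SKA\leftrightarrow\Fail$.
\item $\BIM+\MP\vdash\KA\leftrightarrow\Fail$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Lemma \ref{L:totrees}(i) gives $\FT\rightarrow\IDT_2$. Use (\ref{E:chain}). For $\AMeet_2\rightarrow\FT$, apply Lemma \ref{L:fromtrees}(ii) to a constant sequence of trees, and let $F$ have the constant value $3$.

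(ii) Lemma \ref{L:fromtrees}(ii) gives $\KA\rightarrow\Apart$. Taking $\gamma:=\psi|\sigma$ gives $\Apart\rightarrow\Fail^+$. Now let $\varphi$ witness $\Fail^+$ and take $U$ from Lemma \ref{L:totrees}(ii). Given $\rho\in\C$, find $\sigma$ as in that Lemma, and then $\gamma\in_I\sigma$ apart from every $\varphi|\tau$. It follows that $\rho$ leaves $U$. So $U$ is infinite and well-founded.

(iii) Use Lemmas \ref{L:totrees}(i) and \ref{L:fromtrees}(i).

(iv) Clearly $\KA\rightarrow\SKA$. Conversely, let $T_0,T_1,\ldots$ witness $\SKA$, and take $U$ from Lemma \ref{L:U}. If some $\rho$ in $\C$ does not leave $U$, then every $T_k$ is finite, which is impossible. By $\MP$, $U$ is well-founded. Now use (iii).
\end{proof}

\section{$\Fail$ does not imply Kleene's Alternative}\label{S:model}

\subsection{Topological models}\label{SS:top}
When constructing models we reason classically. Let $Z$ be a compact Hausdorff space with a base of clopen sets. For each $x$ in $Z$, let $M_x$ be a non-empty subset of $\omega^\omega$, closed under joins and downwards under Turing reducibility. Let $\D$ be the set of all continuous $f:Z\rightarrow\omega^\omega$ such that $f(x)\in M_x$ for every $x$. Number variables range over $\omega$ and function variables over $\D$.

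Every sentence $A$ with parameters receives an open set $\tv A\subseteq Z$. A numerical equation receives the clopen set of the points $x$ at which it is true when each parameter $f$ is read as $f(x)$. Further, $\tv{f=g}$ is the interior of $\{x\mid f(x)=g(x)\}$. Conjunction is intersection, $\vee$ and $\exists$ are unions, $\forall$ is the interior of the intersection, and $\tv{A\rightarrow A'}$ is the interior of $(Z\setminus\tv A)\cup\tv{A'}$. The sentence $A$ is \emph{valid} if $\tv A=Z$. Intuitionistic logic with equality is sound for this interpretation. In particular, if $f$ and $g$ agree on an open set $W$, then $W\cap\tv{A(f)}=W\cap\tv{A(g)}$.

\begin{lemma}\label{L:sound}
The axioms of $\BIM$, and those of elementary analysis $\EL$, are valid.
\end{lemma}

\begin{proof}
Induction holds because the numbers are standard. Extensionality is immediate. Composition, pairing, primitive recursion and the term-forming operations of $\EL$ are continuous and computable, so $\D$ is closed under their pointwise application.

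For search, which is the quantifier-free choice axiom of $\EL$, let $W$ be a clopen subset of $\tv{\forall n\exists m[f(n,m)=0]}$. For $y\in W$, let $g(y)(n)$ be the least $m$ with $f(y)(n,m)=0$. For $y\notin W$, put $g(y):=\underline0$. Then $g\in\D$, and $g$ is a witness on $W$.
\end{proof}

\subsection{The separation}

\begin{theorem}\label{T:model}
The theory $\BIM+\AC_{1,1}+\Fail+\neg\KA$ is consistent.
\end{theorem}

\begin{proof}
We first leave out $\AC_{1,1}$. Take $Z:=2^\omega$. If $x$ is eventually zero, let $M_x$ consist of the computable sequences. Otherwise put $M_x:=\omega^\omega$. Fix a computable infinite tree $K$ without computable paths \cite{Kleene}.

\emph{$\SKA$ is valid.} Define
\[T_k(x):=\{s\in K\mid\forall j[k\le j<\lh(s)\rightarrow x(j)=0]\}.\]
This sequence of trees depends continuously and computably on $x$, so it is coded by an element of $\D$. Let $g\in\D$ and $g(x)\in 2^\omega$. If $x(j)=1$ for some $j\ge k$, then $T_k(x)$ is finite. If not, then $g(x)$ is computable and $T_k(x)=K$. In both cases $g(x)$ leaves $T_k(x)$. So `$T_k$ is well-founded' is valid.

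On the other hand, $\tv{T_k\text{ is finite}}=\{x\mid\exists j\ge k[x(j)=1]\}$. The intersection of these sets has empty interior. So $\neg\forall k[T_k\text{ is finite}]$ is valid.

\emph{$\neg\KA$ is valid.} Suppose that, for some $f$, the open set
\[\tv{f\text{ codes an infinite well-founded tree}}\]
is non-empty. It contains a point $x$ that is not eventually zero. Then $f(x)$ codes an infinite tree, which has a path $\pi$ by K\"onig's Lemma. Put $g(x):=\pi$. For $y\neq x$, put $g(y):=\overline\pi k\ast\underline0$, where $k$ is the first place at which $y$ differs from $x$. The function $g$ is continuous and its values away from $x$ are computable. So $g\in\D$, and $g\in\C$ is valid. Hence $x\in\tv{g\text{ leaves }f}$, that is, $\pi$ leaves the tree coded by $f(x)$. This is a contradiction.

Thus $\EL+\SKA+\neg\KA$ is consistent. To add $\AC_{1,1}$ we use function realizability. A formula is \emph{almost negative} if it is built by $\wedge,\rightarrow,\forall$ from equations and existentially quantified equations. Troelstra's scheme $\mathbf{GC}$ of generalized continuity implies $\AC_{1,1}$, and $\EL+\mathbf{GC}$ is conservative over $\EL$ for almost negative formulas, see \cite[3.3.8 and 3.3.11]{Tr} and \cite[Section 2]{Dorais}.

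Now $\SKA$ and $\KA$ may be written as $\exists\alpha[H(\alpha)]$ and $\exists\beta[H'(\beta)]$, with $H,H'$ almost negative. If $\EL+\mathbf{GC}+\SKA+\neg\KA$ were inconsistent, $\EL+\mathbf{GC}$ would prove the almost negative sentence
\[\forall\alpha\bigl[\bigl(H(\alpha)\wedge\forall\beta[\neg H'(\beta)]\bigr)\rightarrow0=1\bigr].\]
Then $\EL$ would prove it too, contrary to what we have shown. Finally, $\EL$ contains $\BIM$, and $\SKA$ implies $\Fail$ by Theorem \ref{T:equiv}(iii).
\end{proof}

\section{Games in Baire space}\label{S:baire}

In this Section $B=\omega$, so every finite sequence is a position.

\subsection{Games that are decided after finitely many moves}

\begin{lemma}\label{L:cut}
$\BIM+\BI$ proves the following. Let $S$ be a decidable set of positions, closed under extension, such that $\forall\gamma\exists n[\overline\gamma n\in S]$. Let $X,Y$ be decidable subsets of $S$ such that, whenever $c\in S$ and $c\sqsubseteq d$, we have $c\in X\leftrightarrow d\in X$ and $c\in Y\leftrightarrow d\in Y$.

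If $\forall\tau\exists d\in X[d\in_{II}\tau]$ and $\forall\sigma\exists d\in Y[d\in_I\sigma]$, then $X\cap Y$ is inhabited.
\end{lemma}

\begin{proof}
Let $R$ be the proposition that $X\cap Y$ is inhabited. Let $G(c,\tau)$ say that some $d$ in $X$ extends $c$ and that the moves of player $II$ in $d$ beyond $c$ follow $\tau$. Let $H(c,\sigma)$ say the same for $Y$, player $I$ and $\sigma$. These are $\Sigma^0_1$ propositions, that is, they are equivalent to propositions $\exists n[\delta(n)\neq0]$. Quantifying over $\delta$, we can express the following by a formula $P(c)$:
\begin{quote}
for every $\Sigma^0_1$ proposition $Q$ implied by $R$, if $\forall\tau[Q\vee G(c,\tau)]$ and $\forall\sigma[Q\vee H(c,\sigma)]$, then $Q$.
\end{quote}
It suffices to prove $P(\sq{\,})$ and to take $Q:=R$.

If $c\in S$, the two hypotheses give $Q\vee c\in X$ and $Q\vee c\in Y$, and hence $Q$. So $P(c)$ holds on $S$. We shall show that $\forall n[P(c\ast\sq n)]$ implies $P(c)$. Then $\BI$, applied to the formula $\forall d[c\sqsubseteq d\rightarrow P(d)]$, yields $P(\sq{\,})$.

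So assume $\forall n[P(c\ast\sq n)]$, and let $Q$ satisfy the hypotheses of $P(c)$. We treat the case that player $I$ is to move at $c$. The other case is obtained by exchanging the players. Since $X$ and $Y$ are closed under extension,
\begin{gather}
\forall\tau\bigl[Q\vee\exists n[G(c\ast\sq n,\tau)]\bigr],\label{E:G}\\
\forall n\forall\sigma[Q\vee H(c\ast\sq n,\sigma)].\label{E:H}
\end{gather}
For (\ref{E:H}), change the value of $\sigma$ at $c$ into $n$.

We remove the alternatives in (\ref{E:G}) by a second bar induction. Define
\[P^\ast(u):=\forall\tau\bigl[u\sqsubset\tau\rightarrow\bigl(Q\vee\exists n<\lh(u)[G(c\ast\sq n,\tau)]\bigr)\bigr].\]
Clearly $P^\ast(u)$ implies $P^\ast(u\ast\sq i)$. A witness for $G(c\ast\sq n,\tau)$ involves only finitely many values of $\tau$. So (\ref{E:G}) gives $\forall\tau\exists m[P^\ast(\overline\tau m)]$.

Assume $\forall i[P^\ast(u\ast\sq i)]$ and put $k:=\lh(u)$. Fix $\tau$ extending $u$, and consider the $\Sigma^0_1$ proposition
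\[Q':=Q\vee\exists n<k[G(c\ast\sq n,\tau)].\]
Let $\rho$ be arbitrary. Let $\tau_\rho$ agree with $\rho$ at the positions extending $c\ast\sq k$, this position included, and with $\tau$ elsewhere. The codes of those positions are at least $k$, so $u\sqsubset\tau_\rho$. Applying $P^\ast(u\ast\sq{\tau_\rho(k)})$, we obtain $Q\vee\exists n\le k[G(c\ast\sq n,\tau_\rho)]$. Now $G(c\ast\sq n,\cdot)$ depends only on values at positions extending $c\ast\sq n$. Hence $Q'\vee G(c\ast\sq k,\rho)$.

This holds for every $\rho$. By (\ref{E:H}), also $\forall\sigma[Q'\vee H(c\ast\sq k,\sigma)]$. So $P(c\ast\sq k)$ yields $Q'$. We have proven $P^\ast(u)$.

By $\BI$, $P^\ast(\sq{\,})$ holds, and therefore $Q$.
\end{proof}

\subsection{The Determinacy Theorem for Baire space}

\begin{theorem}\label{T:baire}
$\BIM+\BI\vdash\AMeet_\omega$.
\end{theorem}

\begin{proof}
Let $\varphi,\psi,F$ be given. We consider an auxiliary game in which every move is read as a pair. The first components form a play of the original game. With the second components, each player spells out a strategy for the opponent.

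For an auxiliary position $e$, let $e'$ be the sequence of the first components. Let $u_e$ and $v_e$ be the sequences of the second components of the moves of players $I$ and $II$, respectively. Put $e\in S$ if $F$ has a value $k$ at $(u_e,v_e)$ and $e$, $\varphi|u_e$ and $\psi|v_e$ all have length at least $k$. For such $e$, put
\[e\in X\leftrightarrow\overline{e'}k\sqsubseteq\varphi|u_e\qquad\text{and}\qquad e\in Y\leftrightarrow\overline{e'}k\sqsubseteq\psi|v_e.\]
These sets satisfy the conditions in the first paragraph of Lemma \ref{L:cut}. If $e\in X\cap Y$, then $\tau:=u_e\ast\underline0$ and $\sigma:=v_e\ast\underline0$ are as required. It remains to verify the last two hypotheses of the Lemma.

Let $\Theta$ be an auxiliary strategy for player $II$. We define $\tau$ by recursion. If $q$ has even length, put $\tau(q):=0$. If $q$ has length $2j+1$, let player $I$ make the auxiliary moves
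\[(q(0),\tau(0)),\ (q(2),\tau(1)),\ \ldots,\ (q(2j),\tau(j))\]
against $\Theta$, and let $\tau(q)$ be the first component of the last answer of $\Theta$. The recursion is legitimate because $j<\lh(q)\le q$.

Put $\gamma:=\varphi|\tau$. Let $\delta$ be the auxiliary play following $\Theta$ in which player $I$ makes the moves $(\gamma(2j),\tau(j))$. The first component of $\delta(2j+1)$ is $\tau(\overline\gamma(2j+1))=\gamma(2j+1)$. Take $e\sqsubset\delta$ in $S$. Then $e'\sqsubset\gamma$ and $u_e\sqsubset\tau$, so $e\in X$. Also $e\in_{II}\Theta$.

Now let $\Theta$ be an auxiliary strategy for player $I$. For $q$ of length $2j$, let $\sigma(q)$ be the first component of the move that $\Theta$ makes after player $II$ has made the moves $(q(2l+1),\sigma(l))$, $l<j$. For $q$ of odd length, put $\sigma(q):=0$. With $\gamma:=\psi|\sigma$, the same argument gives $e\in Y$ with $e\in_I\Theta$.
\end{proof}

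\begin{corollary}\label{C:all}
$\BIM+\BI+\AC_{1,1}$ proves the following scheme. Let $\X,\Y\subseteq\omega^\omega$ satisfy $\forall\tau\exists\gamma\in\X[\gamma\in_{II}\tau]$ and $\forall\sigma\exists\gamma\in\Y[\gamma\in_I\sigma]$. Then:
\begin{enumerate}[\upshape (i)]
\item every open set containing $\X$ contains an element of $\Y$;
\item $\neg\forall\gamma\in\X\,\forall\delta\in\Y[\gamma\ap\delta]$;
\item given $\MP$, $\Y$ is not the complement of $\X$.
\end{enumerate}
\end{corollary}

\begin{proof}
$\AC_{1,1}$ gives anti-strategies $\varphi,\psi$ with ranges in $\X,\Y$. Apply Theorem \ref{T:baire} with a suitable $F$. For (i), let the open set be $\{\gamma\mid\exists n[\alpha(\overline\gamma n)\neq0]\}$, and let $F(\tau,\sigma)$ be the least $n$ with $\alpha(\overline{\varphi|\tau}n)\neq0$. For (ii), suppose the contrary, and let $F(\tau,\sigma)$ be the least $n$ with $\overline{\varphi|\tau}n\neq\overline{\psi|\sigma}n$. Item (iii) follows from (ii), since under $\MP$ unequal sequences are apart.
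\end{proof}

Read classically, item (iii) says that every subset of Baire space is determined.

\subsection{Exact agreement is not constructive}

\begin{lemma}\label{L:jump}
$\BIM$ proves: for every $\alpha$ there are anti-strategies $\varphi,\psi$ such that every $\gamma$ in both ranges satisfies $\forall e[e\in E_\alpha\leftrightarrow e\in E_{\overline\alpha(\gamma(e))}]$. In particular, $\Meet_\omega$ implies $\LPO$.
\end{lemma}

\begin{proof}
Put $W_j(x):=\{e\le j\mid e\in E_{\overline\alpha x}\}$. Both anti-strategies use the following rule. At a position $c$ of length $j$, facing the strategy $\rho$, play the least $x\ge j$ such that $W_j(\rho(c\ast\sq x))\subseteq W_j(x)$. Such an $x$ exists. Start with $x=j$ and, as long as the inclusion fails, replace $x$ by $\rho(c\ast\sq x)$. Each replacement increases $x$ and enlarges $W_j(x)$, so there are at most $j+1$ of them.

A play $\gamma$ in both ranges satisfies $\gamma(j)\ge j$ and $W_j(\gamma(j+1))\subseteq W_j(\gamma(j))$ for every $j$. If $e\in E_\alpha$, then $e\in W_j(\gamma(j))$ for some $j\ge e$. By downward induction, $e\in W_e(\gamma(e))$.
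\end{proof}

The Lemma also shows that $\MP$ cannot be omitted from Corollary \ref{C:all}(iii). The system of Kleene and Vesley \cite{KV} contains $\BIM+\BI+\AC_{1,1}$, and it is consistent with $\forall\alpha\neg\neg[\alpha\text{ is computable}]$ \cite{Mos71}. In that extension, let $\alpha$ enumerate the halting problem. The ranges of $\varphi$ and $\psi$ are then disjoint, and the range of $\varphi$ is a counterexample.

\subsection{Translation is transfinite recursion}
A \emph{labelling} is a function $\beta$ that assigns to each finite sequence, or \emph{node}, one of the labels $0,1,\vee,\wedge$. Nodes labelled $0$ or $1$ are \emph{leaves}. We require that every infinite sequence passes through a leaf and that the extensions of a leaf have the same label as that leaf.

A node $u$ is \emph{existential for $1$} if $\beta(u)=\vee$, and \emph{existential for $0$} otherwise. An \emph{evaluation} of $\beta$ is an $\varepsilon$ in $\C$ that agrees with $\beta$ on leaves and satisfies the following at all other nodes $u$. If $u$ is existential for $\varepsilon(u)$, then $\exists i[\varepsilon(u\ast\sq i)=\varepsilon(u)]$. If not, then $\forall i[\varepsilon(u\ast\sq i)=\varepsilon(u)]$. Let $\Eval$ be the statement that every labelling has an evaluation.

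\begin{theorem}\label{T:eval}
The following statements are equivalent in $\BIM$.
\begin{enumerate}[\upshape (i)]
\item $\IDT_\omega$.
\item Every open subset of $\omega^\omega$ is $I$-determinate.
\item $\Eval$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Suppose that every $\tau$ admits a play in $\{\gamma\mid\exists n[\alpha(\overline\gamma n)\neq0]\}$. Given $\tau$, search for the least $c\in_{II}\tau$ with $\alpha(c)\neq0$. Continue $c$ by letting player $I$ play $0$ against $\tau$. This defines an anti-strategy, and any translation of it is a winning strategy.

(ii) $\Rightarrow$ (iii). Let $\beta$ be a labelling. In a play $\gamma$, player $II$ names a node $u_0:=\gamma(1)$, and player $I$ \emph{claims} the value $v:=\min(1,\gamma(2))$. The players then build a path. Put $u_{k+1}:=u_k\ast\sq{\gamma(2k+4)}$ if $u_k$ is existential for $v$, and $u_{k+1}:=u_k\ast\sq{\gamma(2k+5)}$ otherwise. Player $I$ wins if some $u_k$ has the label $v$. This is an open condition. Each node is controlled by player $I$ under exactly one of the two claims.

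Given $\tau$, build two plays following $\tau$, with first move $0$, with claims $0$ and $1$, and with the same path. At each node, let player $I$ play $0$ in the play in which player $II$ has control, and let her copy his answer in the other play. The path reaches a leaf, so she wins one of the two plays. By (ii), she has a winning strategy $\sigma$.

Let $\varepsilon(u)$ be the claim that $\sigma$ makes when player $II$ names $u$. Say that $v$ is \emph{forced at $u$} if some position of even length following $\sigma$ has claim $v$ and current node $u$. So $\varepsilon(u)$ is forced at $u$.

The values $0$ and $1$ are not both forced at $u$. Otherwise, continue the two positions according to $\sigma$, letting player $II$, where he has control, copy the move of player $I$ from the other play. The common path would pass through leaves labelled $0$ and $1$, which is impossible. So $\varepsilon(u)$ is the only value forced at $u$.

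A value forced at a leaf is its label, because $\sigma$ is winning. If $v$ is forced at $u$, then it is forced at some $u\ast\sq i$ if $u$ is existential for $v$, and at every $u\ast\sq i$ otherwise. Hence $\varepsilon$ is an evaluation.

(iii) $\Rightarrow$ (i). Let $\varphi$ be given. Label the root by $\vee$. Label $\sq c\ast t$ by $1$ if $c\sqsubseteq\varphi|t$, and by $0$ if $c$ and $\varphi|t$ are incomparable. In the remaining cases, label it by $\wedge$ if $c\sqsubseteq\lh(t)$, and by $\vee$ if not. This is a labelling. Take an evaluation $\varepsilon$, and let $\Safe(c,t)$ mean $\varepsilon(\sq c\ast t)=1$. Then (S1)--(S3) hold.

Next, label the root and all nodes $\sq p$ by $\vee$. For $p=(c,t,n)$, label $\sq{p,i}$ and its extensions by $1$ if $\neg\Safe(c\ast\sq{n,i},t)$, and by $0$ otherwise. An evaluation decides, for all $c,t,n$, whether such an $i$ exists. Let $\iota(c,t,n)$ be the least such $i$ if there is one, and $0$ otherwise. Then (S4) holds, and Lemma \ref{L:safe} applies.
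\end{proof}

\subsection{Comparison with classical reverse mathematics}
By a theorem of Steel, open determinacy and clopen determinacy in Baire space are both equivalent, over $\mathsf{RCA}_0$, to arithmetical transfinite recursion \cite[Theorem V.8.7]{Simpson}. With classical logic, $\AMeet_\omega$ implies clopen determinacy, since an undetermined clopen game gives, by search, two anti-strategies whose ranges are apart. By Theorem \ref{T:eval} and (\ref{E:chain}), the statements $\IDT_\omega$, $\Meet_\omega$ and $\AMeet_\omega$ are therefore all classically equivalent to arithmetical transfinite recursion. The last of them is intuitionistically true, and the first two contradict $\BCP$.

In particular, $\FT$ cannot replace $\BI$ in Theorem \ref{T:baire}: the arithmetical sequences form a classical model of $\BIM+\FT$ in which arithmetical transfinite recursion fails. We have not determined whether $\AMeet_\omega$ is equivalent in $\BIM$ to a restricted form of bar induction, or whether $\BIM$ proves $\Meet_\omega\rightarrow\Eval$.

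\section{Weak determinacy and determinacy}\label{S:weakly}

\subsection{A model for the Continuity Principle}
In Subsection \ref{SS:top}, take $Z:=2^\Lambda$ with $\Lambda$ uncountable, and $M_x:=\omega^\omega$ for every $x$. The next Lemma is of a known kind, compare \cite{Mos73,Krol}. We include a proof for this particular space.

A set $J\subseteq\Lambda$ \emph{supports} a function on $Z$, or a subset of $Z$, if its values, or membership in it, depend only on the coordinates in $J$. Clopen sets have finite supports, so every $f$ in $\D$ has a countable support. Let $h$ be a homeomorphism that flips some set of coordinates. Composing all parameters of $A$ with $h$ turns $\tv A$ into $h^{-1}\tv A$. Hence, if $J$ supports the parameters of $A$, it supports $\tv A$. It follows that $\tv A$ is a countable union of basic clopen sets supported by $J$.

\begin{lemma}\label{L:big}
$\AC_{0,1}$, $\BI$, $\BCP$ and $\AC_{1,0}$ are valid in this model.
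\end{lemma}

\begin{proof}
$\AC_{0,1}$. Let $W$ be a clopen subset of $\tv{\forall n\exists\alpha[R(n,\alpha)]}$. For each $n$, compactness gives a finite clopen partition of $W$ with one witness on each piece. Glue these witnesses, and combine the results for all $n$ into one element of $\D$.

$\BI$. Let $W$ be a clopen set on which the hypotheses hold. Consider the closed sets $Z_s:=W\setminus\tv{P(s)}$. Then $Z_{s\ast\sq n}\subseteq Z_s$, and if $Z_s$ is non-empty, so is some $Z_{s\ast\sq n}$. If $Z_{\sq{\,}}$ were non-empty, compactness would give $\alpha$ and a point lying in every $Z_{\overline\alpha n}$. This contradicts the first hypothesis, applied to the constant function with value $\alpha$.

$\BCP$. Let $x\in\tv{\forall\alpha\exists n[R(\alpha,n)]}$ and $f\in\D$. Suppose that
\[x\notin\tv{\exists m\exists n\forall\beta[\overline fm\sqsubset\beta\rightarrow R(\beta,n)]}.\]
Let $J=\{j_0,j_1,\ldots\}$ support $f$ and the parameters of $R$. Choose distinct coordinates $i_0,i_1,\ldots$ outside $J$. Let $n_0,n_1,\ldots$ list every number infinitely often. For each $k$ there are $g_k\in\D$ and a point $y_k$, agreeing with $x$ at $j_0,\ldots,j_{k-1}$, such that
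\[y_k\in\tv{\overline fk\sqsubset g_k}\setminus\tv{R(g_k,n_k)}.\]
Flipping coordinates outside $J$, in both $y_k$ and $g_k$, we may assume that, outside $J$, the point $y_k$ differs from $x$ exactly at $i_k$. Then $y_k$ converges to $x$.

Let $W_k$ be the set of all $y$ in $\tv{\overline fk\sqsubset g_k}$ for which $k$ is the least $l$ with $y(i_l)\neq x(i_l)$. These sets are clopen and pairwise disjoint, and $y_k\in W_k$. Let $g$ be $g_k$ on $W_k$, and $f$ elsewhere. The $m$-th value of $g$ differs from that of $f$ only within $W_0\cup\dots\cup W_m$, so $g$ is continuous. Hence $x\in\tv{R(g,n)}$ for some $n$. For large $k$ with $n_k=n$ we obtain $y_k\in W_k\cap\tv{R(g,n)}\subseteq\tv{R(g_k,n_k)}$, a contradiction.

$\AC_{1,0}$. Each set $O_{s,n}:=\tv{\forall\beta[s\sqsubset\beta\rightarrow R(\beta,n)]}$ is a countable union of clopen sets. So there is $e\in\D$ with $\tv{(s,n)\in E_e}=O_{s,n}$ for all $s,n$. Now argue inside the model and assume $\forall\alpha\exists n[R(\alpha,n)]$. By $\BCP$, for every $\alpha$ some $(s,n)\in E_e$ satisfies $s\sqsubset\alpha$. Searching for the first such pair in the enumeration gives a continuous choice of $n$.
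\end{proof}

\subsection{A set that is not determinate}
Let $\X$ be the set of all $\gamma$ in $\C$ such that
\begin{enumerate}[\upshape (a)]
\item $\neg\forall n[\gamma(2n)=0]$, and
\item for every $n$, if $n$ is the least number with $\gamma(2n)=1$, then
\[\forall k\ge n[\gamma(2k+1)=0]\;\vee\;\exists k\ge n[\gamma(2k+1)=1].\]
\end{enumerate}

\begin{theorem}\label{T:weakly}
It is consistent with $\BIM+\BI+\AC_{0,1}+\BCP+\AC_{1,0}$ that $\X$ is not $I$-determinate.
\end{theorem}

\begin{proof}
We first show, in $\BIM+\BCP$, that player $I$ has no winning strategy. Suppose that $\sigma$ is one. Let $\gamma$ be the play following $\sigma$ in which player $II$ always plays $0$. If $n$ is least with $\gamma(2n)=1$, then player $II$ may continue from $\overline\gamma(2n+1)$ with any binary sequence, and (b) yields $\LPO$. This is impossible. So $\forall n[\gamma(2n)=0]$, contrary to (a).

It remains to show that $\forall\tau\in\C\,\exists\gamma\in\X[\gamma\in_{II}\tau]$ is valid in the model. Let $\tau\in\D$. We may assume that its values are binary. Let $J$ be a countable support of $\tau$. Let $\gamma_n\in\D$ be the play following $\tau$ in which player $I$ plays $1$ at index $2n$ and $0$ at all other even indices. Let $O_n$ be the truth value of the disjunction in (b) for $\gamma_n$. It is the union of an open set and the interior of its complement, so it is dense. It is supported by $J$.

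List the non-empty basic clopen sets supported by $J$ as $V_0,V_1,\ldots$. Choose non-empty clopen sets $N_n\subseteq V_n\cap O_n$ supported by $J$. Their union is dense in $Z$. Let $\gamma(y)$ be the play following $\tau(y)$ in which player $I$ plays $1$ at index $2n$ if $n$ is least with $y\in N_n$, and $0$ otherwise. Each move is a locally constant function of $y$, so $\gamma\in\D$.

The set $\tv{\exists n[\gamma(2n)=1]}=\bigcup_nN_n$ is dense, so (a) is valid. The hypothesis of (b) for $n$ has the truth value $N_n\setminus\bigcup_{k<n}N_k$. This clopen set is contained in $O_n$, and $\gamma$ agrees with $\gamma_n$ on it. So (b) is valid.
\end{proof}

The theory in Theorem \ref{T:weakly} proves $\FT$, and hence that $\X$ is weakly $I$-determinate. So $\AC_{1,0}$ cannot replace $\AC_{1,1}$ in the passage from weak determinacy to determinacy.

\section{Notation and conventions}\label{S:notation}

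\subsection{Sequences}
Pairs $(m,n)$ and finite sequences are identified with their codes, as in \cite[Section 13]{V}. Every number codes a finite sequence, and $\sq{\,}=0$. We write $\ast$ for concatenation, $\overline\alpha n$ for $\sq{\alpha(0),\ldots,\alpha(n-1)}$, and $\underline0$ for the zero sequence. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset\alpha$ if $s$ is an initial segment of $\alpha$. We use three properties of the coding:
\[\lh(s)\le s,\qquad s<s\ast\sq n,\qquad n\le s\ast\sq n.\]
$\Bin$ is the set of the finite binary sequences, $\Bin_m$ is the set of those of length $m$, and $\C=2^\omega$. The formula $\alpha\ap\beta$, read `$\alpha$ is apart from $\beta$', means $\exists n[\alpha(n)\neq\beta(n)]$.

\subsection{Enumerable and open sets}
$E_\alpha:=\{n\mid\exists p[\alpha(p)=n+1]\}$. For a finite sequence $a$, the set $E_a$ is defined in the same way, with $p<\lh(a)$. An open set is a set of the form $\{\gamma\mid\exists n[\alpha(\overline\gamma n)\neq0]\}$. Sets such as $\X,\Y$ in schemes stand for formulas.

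\subsection{Continuous functions}
A continuous function $\varphi$ with values in $\omega^\omega$ is given by a $\sqsubseteq$-monotone map $u\mapsto\varphi|u$ on finite sequences. For every $\tau$ in its domain, the lengths of the sequences $\varphi|\overline\tau m$ are unbounded, and $\varphi|\tau$ is their union. A continuous $F$ with values in $\omega$ is given by a function that assigns to each pair of finite sequences either no value yet or a value that is kept by all extensions. Every pair of arguments has initial segments that receive a value. These codes are interchangeable in $\BIM$ with those of \cite{V}. A function computed by a terminating search through initial segments of its arguments has such a code.

\subsection{Games}
A \emph{position} is an initial segment of a play. Player $I$ moves at positions of even length. The formula $\gamma\in_I\sigma$ means $\forall k[\gamma(2k)=\sigma(\overline\gamma(2k))]$, and $\gamma\in_{II}\tau$ means $\forall k[\gamma(2k+1)=\tau(\overline\gamma(2k+1))]$. We then say that $\gamma$ \emph{follows} $\sigma$ or $\tau$. The same notation is used for positions.

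\end{document}
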